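\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm(\alph*),wide,labelindent=0pt}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\DAM}{DAM}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
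\newcommand{\Db}{\mathrm{D}_{\mathrm{b}}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\Hev}{\Hm^{\mathrm{ev}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title{The telescope conjecture fails for motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A patch-dense family of tt-functors sees every finite localization of a tensor-triangulated category.
In the modular representation theory of a pro-$p$ group, we construct a smashing localization that such a family does not see.
We deduce that the telescope conjecture fails for Voevodsky motives, and already for Artin motives, over every number field and with coefficients in any commutative ring that is not a $\bbQ$-algebra.
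It also fails over $p$-adic fields whenever $p$ is not invertible in the coefficients.
\end{abstract}

\subjclass[2020]{18G80, 14F42, 20E18}
\keywords{telescope conjecture, smashing ideal, patch-density, Artin motives, permutation modules}

\maketitle

%------------------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

This note gives a negative answer to the telescope question for derived categories of motives.
The question was born in topology.
Ravenel~\cite{Rav} conjectured that the kernel of any smashing localization of spectra is generated by finite spectra, and Burklund--Hahn--Levy--Schlank~\cite{BHLS} disproved this four decades later.
The analogous statement is true for derived categories of commutative noetherian rings~\cite{Nee} and, for tensor-ideals, in the modular representation theory of finite groups~\cite{BIK}.
Keller~\cite{Kel} showed that it is false for general commutative rings.
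The mechanism behind his example is an element of the maximal ideal of a local ring that can be cut in halves indefinitely:
\begin{equation}
\label{eq:Keller}
t\;=\;t^{1/2}\cdot t^{1/2}\;=\;t^{1/4}\cdot t^{1/4}\cdot t^{1/4}\cdot t^{1/4}\;=\;\cdots
\end{equation}
We shall find a morphism with this behaviour in a localization of Artin motives.

Let $\cT$ be a rigidly-compactly generated tt-category.
A localizing tensor-ideal of~$\cT$ is \emph{smashing} if it is the kernel of a localization functor that preserves coproducts.
Ideals generated by compact objects are smashing, and one says that the \emph{telescope conjecture} holds in~$\cT$ if there are no others; see~\cite{BF}.
In that case the spectrum $\Spc(\cT^c)$ of the compact objects classifies all smashing ideals.

Consider Voevodsky's category $\DM(F;R)$ of motives over a field~$F$, and its subcategory $\DAM(F;R)$ of Artin motives.
The latter is equivalent to the derived category $\DPerm(G_F;R)$ of permutation modules over the absolute Galois group.
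All previous results on the telescope conjecture for these categories that we know of are positive.
With coefficients in a field, Balmer and Gallauer proved it for permutation modules over finite groups~\cite{BG-geometry} and for Artin motives over finite fields~\cite{BG-Artin}.
Xu~\cite{Xu} recently proved it for Artin motives over local fields, in the cases where these are stratified.
These proofs go through stratification in the sense of~\cite{BHS}, and they leave open the case of a general field, in particular that of~$\bbQ$.

Call a profinite group \emph{$p$-large} if one of its open subgroups surjects onto a non-abelian free pro-$p$ group.
Our main result is proved in Section~\ref{sec:perm}.

\begin{Thm}
\label{Thm:intro}
Let $G$ be a $p$-large profinite group and let $R$ be a commutative ring in which $p$ is not invertible.
Then the telescope conjecture fails in $\DPerm(G;R)$.
It also fails in every rigidly-compactly generated tt-category that receives a conservative geometric functor from $\DPerm(G;R)$.
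\end{Thm}

In Section~\ref{sec:examples} we check the hypothesis for Galois groups and obtain:

\begin{Cor}
\label{Cor:intro}
The telescope conjecture fails in both $\DAM(F;R)$ and $\DM(F;R)$ in each of the following cases:
\begin{enumerate}
\item $F$ is finitely generated over~$\bbQ$, and $R$ is not a $\bbQ$-algebra.
\item $F$ is a finite extension of~$\bbQ_p$, and $p$ is not invertible in~$R$.
\end{enumerate}
\end{Cor}

Our starting point is the work of Balmer and Gallauer on patch-density~\cite{BG-patch}.
They show that a family of tt-functors that detects $\otimes$-nilpotence has patch-dense image on spectra, and therefore distinguishes tt-ideals.
For a profinite group, the restrictions to \emph{finite} elementary abelian subgroups form such a family.
It follows that a non-zero smashing ideal killed by these restrictions cannot be generated by compact objects.
We apply this to $P\times C_p$, where $P$ is a torsion-free pro-$p$ group, after inverting the periodicity class $u\in\Hm^2(C_p)$.
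By patch-density the spectrum is then a single point, however complicated $P$ may be.
We are thus free to hide a smashing ideal in the cohomology of~$P$.
The retractions given by modular fixed points, which \cite{BG-patch} uses to produce patch-dense subsets, then allow us to transport that ideal to~$G$.

It remains to imitate~\eqref{eq:Keller} in a cohomology ring.
The obstacle is the grading, since a class of positive degree cannot be halved forever.
We get around it by working with maps between cones of \emph{inhomogeneous} elements, which exist once $u$ is invertible.
Such a map can be represented by cohomology classes of different degrees, so we can raise the degree before each cut.
Section~\ref{sec:smashing} isolates the relations that are needed, and Section~\ref{sec:realization} realizes them in a torsion-free pro-$p$ group.

%------------------------------------------------------------------------------
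\section{Smashing ideals}
\label{sec:smashing}

\begin{Not}
A \emph{big tt-category} is a rigidly-compactly generated tt-category that comes from a presentably symmetric monoidal stable $\infty$-category.
A \emph{geometric functor} is a colimit-preserving symmetric monoidal functor.
We write $\ideal{X}$ for the localizing tensor-ideal generated by~$X$.
Cochains and cohomology have coefficients in~$\Fp$, and $\Hev=\bigoplus_n\Hm^{2n}$ is viewed as an ungraded commutative ring.
\end{Not}

\begin{Rec}
\label{Rec:smashing}
We use the following facts from~\cite[\S\S\,2--4]{BF}.
A localizing tensor-ideal~$\cS$ generated by a set of objects is smashing if and only if its right orthogonal $\cS^\perp$ is closed under coproducts.
In that case $\cS=\ideal{e}$ for an idempotent $e\to\unit$, and $e\otimes X\cong X$ for all $X\in\cS$.
Tensor products of such idempotents, and their images under geometric functors, are again idempotents of smashing ideals.
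A composite of smashing localizations is smashing.
A \emph{finite} localization is one whose kernel is generated by compact objects.
\end{Rec}

The link between smashing ideals and idempotent ideals of morphisms is due to Krause~\cite{Kra00,Kra05}.
We include a proof of the direction that we need.

\begin{Lem}
\label{Lem:idempotent}
Let $\cT$ be a big tt-category.
Let $\gJ\neq0$ be an additive two-sided ideal of morphisms in~$\cT^c$, stable under tensoring with compact objects, such that $\gJ=\gJ^2$.
Then there is a non-zero smashing ideal $\cS\subseteq\cT$ that is killed by every geometric functor that kills~$\gJ$.
\end{Lem}

\begin{proof}
Using direct sums, every $f\colon x_0\to z$ in~$\gJ$ is a composite $g_1h_1$ of two morphisms in~$\gJ$.
Factor $g_1=g_2h_2$ in the same way, and so on.
We obtain a sequence $h_n\colon x_{n-1}\to x_n$ in~$\gJ$ such that $f$ factors through its homotopy colimit~$X_f$.
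Let $\cS$ be the localizing subcategory generated by the~$X_f$.
It is non-zero because $\gJ$ is, and it is killed by every geometric functor that kills~$\gJ$.
We have
\[
\cS^\perp=\{\,Y\in\cT\mid \Hom(f,Y)=0\text{ for all }f\in\gJ\,\}.
\]
Indeed, $\subseteq$ holds because $f$ factors through~$X_f$.
For $\supseteq$, use the Milnor sequence and the stability of~$\gJ$ under shifts.
This description shows that $\cS^\perp$ is closed under coproducts and under tensoring with compact objects.
By rigidity $\cS={}^\perp(\cS^\perp)$ is then a tensor-ideal, and it is smashing.
\end{proof}

\begin{Def}
\label{Def:dyadic}
A \emph{dyadic interval} is an interval $I=[m2^{-r},(m+1)2^{-r}]\subseteq[0,1]$.
We write $I_0$ and~$I_1$ for its left and right halves.
A \emph{dyadic system} in a commutative ring consists of elements $a_j,b_j$ for $j\in\bbZ[\frac12]\cap[0,1]$, and elements $y_{I,2},\dots,y_{I,5}$ for every dyadic interval~$I$, such that
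\begin{align}
y_{I,5}&=y_{I_0,2}\;a_j\;y_{I_1,2} &&\text{if $j$ is the midpoint of~$I$,}\label{eq:cut}\\
a_j\,y_{I,n+1}&=b_j\,y_{I,n} &&\text{if $j$ is an endpoint of~$I$ and $2\le n\le4$.}\label{eq:raise}
\end{align}
The system is \emph{essential} if $a_1\,y_{[0,1],2}$ is not a multiple of $a_1-b_1$.
\end{Def}

In our application $a_j$, $b_j$ and $y_{I,n}$ will be cohomology classes of degrees $2$, $4$ and~$2n$.

\begin{Prop}
\label{Prop:criterion}
Let $\cT$ be a big tt-category such that $\End(\unit)$ contains an essential dyadic system.
Then $\cT$ has a non-zero smashing ideal that is killed by every geometric functor sending all $y_{I,2}$ to zero.
\end{Prop}

\begin{proof}
Put $x_j=a_j-b_j$ and choose exact triangles
\[
\unit\xrightarrow{\ x_j\ }\unit\xrightarrow{\ \eta_j\ }C_j\xrightarrow{\ \partial_j\ }\Sigma\unit .
\]
Let $I=[i,l]$ be a dyadic interval.
For either endpoint~$j$, relation~\eqref{eq:raise} gives $a_jy_{I,n}-a_jy_{I,n+1}=x_jy_{I,n}$.
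Since $x_j$ annihilates $\eta_j$ and~$\partial_j$, the morphisms $a_ly_{I,n}\cdot\eta_l$ and $a_iy_{I,n}\cdot\partial_i$ do not depend on~$n$.
Let us call $f\colon C_i\to C_l$ \emph{admissible for~$I$} if
\[
f\circ\eta_i=a_ly_{I,n}\cdot\eta_l
\qquad\text{and}\qquad
\partial_l\circ f=a_iy_{I,n}\cdot\partial_i .
\]
We make three observations.
\begin{enumerate}
\item
Admissible morphisms exist.
Indeed $b_la_iy_{I,2}=a_ia_ly_{I,3}=b_ia_ly_{I,2}$ by~\eqref{eq:raise}.
Hence $x_l\cdot(a_iy_{I,2})=(a_ly_{I,2})\cdot x_i$, and this commutative square extends to a morphism of triangles.
\item
If $f_0$ and $f_1$ are admissible for $I_0$ and~$I_1$ then $f_1f_0$ is admissible for~$I$.
To see this, use $n=2$ for the halves, $n=5$ for~$I$, and relation~\eqref{eq:cut}.
\item
If $d_0\colon C_i\to C_j$ and $d_1\colon C_j\to C_l$ satisfy $\partial_jd_0=0$ and $d_1\eta_j=0$ then $d_1d_0=0$, because $d_0$ factors through~$\eta_j$.
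\end{enumerate}

Let $\gJ$ be the ideal generated by the composites $f_1f_0$ of~(b), for all~$I$, and by their tensor products with compact objects.
It is non-zero: as the system is essential, $f\circ\eta_0\neq0$ for every $f$ that is admissible for $[0,1]$.

To see that $\gJ=\gJ^2$, consider a generator $f_1f_0$.
By (a) and~(b), applied to the quarters of $I_0$ and of~$I_1$, there are morphisms $f_0',f_1'\in\gJ^2$ that are admissible for $I_0$ and~$I_1$.
By~(c) we have $(f_1-f_1')(f_0-f_0')=0$.
Therefore
\[
f_1f_0=f_1'f_0+(f_1-f_1')f_0'\ \in\ \gJ^2 .
\]
Finally, a geometric functor that kills the $y_{I,2}$ kills every $f_1f_0$, by the argument of~(c) in its target.
We conclude with Lemma~\ref{Lem:idempotent}.
\end{proof}

%------------------------------------------------------------------------------
\section{Realizing dyadic systems}
\label{sec:realization}

\begin{Thm}
\label{Thm:group}
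For every prime~$p$ there is a torsion-free, countably based pro-$p$ group~$P$ such that $\Hev(P)$ contains an essential dyadic system.
\end{Thm}

It is easy to impose relations on cohomology classes universally.
Doing so also imposes all their consequences under cohomology operations, and it is then hard to tell whether the system is essential.
We use instead a construction whose effect on cochains is just a pushout of modules.
It is a fibrewise version of the classical method of prescribing cup products through the attaching maps of cells.

\begin{Not}
\label{Not:families}
Let $B$ be a simply connected finite complex and let $O=C^*(B)$ be its $\mathbb{E}_\infty$-algebra of cochains.
A \emph{family} is a fibration over~$B$ whose fibres have the homotopy type of finite complexes.
Products, pushouts and suspensions of families are taken fibrewise and in the homotopical sense.
We denote constant families by their fibre, as in $S^n$ or~$\ast$.
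The cochains $C^*(X)$ on the total space of a family form an $O$-module, and
\begin{equation}
\label{eq:EM}
C^*(X)\otimes_O C^*(X')\simeq C^*(X\times X')
\end{equation}
by Eilenberg--Moore.
For a pointed family~$Y$, we write $\widetilde C^*(Y)$ for the cochains relative to the section; thus $\widetilde C^*(S^n)=O[-n]$.

Let $a\colon B\to S^d$ be a map, with $d$ even.
We use the same letter for its class in $\Hm^d(B)$ and for the map of pointed families $S^m\to S^{m+d}$ given over $z\in B$ by $s\mapsto s\wedge a(z)$.
On reduced cochains, this map induces multiplication by~$a$.
\end{Not}

\begin{Def}
Let $\Omega$ be a pointed family.
An \emph{$\Omega$-cell} of a family~$X$ is a presentation $X=X^-\sqcup_\Omega\ast$ as the cone of a map of unpointed families $\Omega\to X^-$.
Collapsing $X^-$ gives a map $X\to\Sigma\Omega$ and a fibre sequence of $O$-modules
\begin{equation}
\label{eq:cell}
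\widetilde C^*(\Sigma\Omega)\to C^*(X)\to C^*(X^-).
\end{equation}
When $\Omega=S^{n-1}$ we speak of an \emph{$n$-cell}.
Its \emph{class} is the image in $\Hm^n(X)$ of the generator of $\widetilde C^*(S^n)$.
A morphism of families with an $\Omega$-cell is a map $X^-\to X'^-$ under~$\Omega$.
\end{Def}

\begin{Rem}
\label{Rem:operations}
There are three operations on cells.
They are functorial and commute with change of the base~$B$.
\begin{enumerate}
\item \emph{Product.}
Suppose that $X$ has an $n$-cell of class~$y$ and $X'$ has an $n'$-cell of class~$y'$.
Then $X\times X'$ has an $(n+n')$-cell of class~$yy'$, attached to $(X^-\times X')\sqcup_{X^-\times X'^-}(X\times X'^-)$.
\item \emph{Pushforward.}
A pointed map $\Omega\to\Omega'$ turns an $\Omega$-cell of~$X$ into an $\Omega'$-cell of the \emph{same} family, since $X=(X^-\sqcup_\Omega\Omega')\sqcup_{\Omega'}\ast$.
The new collapse map is $X\to\Sigma\Omega\to\Sigma\Omega'$.
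In particular, if $y$ is the class of a cell then so is~$ay$, for every $a\colon B\to S^d$ as above.
\item \emph{Pullback.}
Given a pointed map $\widetilde\Omega\to\Omega$ and an $\Omega$-cell of~$X$, put $\widetilde X=X^-\sqcup_{\widetilde\Omega}\ast$.
This family has an $\widetilde\Omega$-cell and maps to~$X$.
By~\eqref{eq:cell}, the $O$-module $C^*(\widetilde X)$ is the pushout of
\[
C^*(X)\longleftarrow\widetilde C^*(\Sigma\Omega)\longrightarrow\widetilde C^*(\Sigma\widetilde\Omega).
\]
\end{enumerate}
\end{Rem}

\begin{Lem}
\label{Lem:lower}
Fix maps $a,a'\colon B\to S^2$ and $b,b'\colon B\to S^4$, and an even integer $n\ge6$.
To a family~$X$ with an $n$-cell of class~$y$, one can functorially associate a family $\widetilde X\to X$ with an $(n-2)$-cell of class~$\tilde y$, such that:
\begin{enumerate}
\item We have $ay=b\tilde y$ and $a'y=b'\tilde y$ in $\Hm^*(\widetilde X)$.
\item Let $\phi\colon C^*(X)\to M$ be a map of $O$-modules, and let $m\in\Hm^{n-2}(M)$ satisfy $a\phi(y)=bm$ and $a'\phi(y)=b'm$.
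Then $\phi$ extends to a map of $O$-modules $C^*(\widetilde X)\to M$ that sends $\tilde y$ to~$m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Using pinch maps, form the map of pointed families
\[
\psi=\begin{pmatrix}a&-b\\ a'&-b'\end{pmatrix}\colon\ S^{n-2}\vee S^{n-4}\longrightarrow S^n\vee S^n .
\]
Let $\widetilde\Omega$ be its cofibre.
The connecting map $\widetilde\Omega\to S^{n-1}\vee S^{n-3}$ has two components.
Pull back the given cell along the first, to obtain~$\widetilde X$.
Then push forward along the second, to obtain an $(n-2)$-cell of~$\widetilde X$.
The Puppe sequence of~$\psi$ gives a cofibre sequence of $O$-modules
\[
O[-n-2]^{\oplus2}\longrightarrow O[-n]\oplus O[-n+2]\longrightarrow\widetilde C^*(\Sigma\widetilde\Omega).
\]
The two generators in the middle map to $y$ and~$\tilde y$ in $\Hm^*(\widetilde X)$.
The two generators on the left map, up to sign, to $(a,-b)$ and $(a',-b')$.
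This proves~(a).

In~(b), the hypothesis says that $(\phi(y),m)\colon O[-n]\oplus O[-n+2]\to M$ factors through $\widetilde C^*(\Sigma\widetilde\Omega)$.
Such a factorization agrees with~$\phi$ on $\widetilde C^*(S^n)=O[-n]$ up to homotopy.
So the two maps glue to a map on the pushout of Remark~\ref{Rem:operations}\,(c).
\end{proof}

The next algebra will certify that our system is essential.

\begin{Lem}
\label{Lem:Lambda}
Let $B=\prod_{j\in J}(S^2\times S^4)$ with $J$ finite, and let $a_j\colon B\to S^2$ and $b_j\colon B\to S^4$ be the projections.
Put $O[u^{\pm1}]=O\otimes_{\Fp}\Fp[u^{\pm1}]$ with $u$ of degree two.
There is an associative $O[u^{\pm1}]$-algebra~$\Lambda$ in whose cohomology $b_j=a_ju$ for all~$j$, and $\prod_{j\in J}a_j\neq0$.
\end{Lem}

\begin{proof}
Let $x_j=a_ju^{-1}-b_ju^{-2}$, let $C=\bigotimes_j\cone(x_j)$ in $O[u^{\pm1}]$-modules, and let $\Lambda$ be the endomorphism algebra of~$C$.
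Multiplication by~$x_j$ on $\cone(x_j)$ is induced by a square whose four sides are~$x_j$.
As $O[u^{\pm1}]$ has no odd cohomology, the homotopy filling this square is unique up to homotopy.
The square, viewed as a morphism of arrows, therefore factors through the identity arrow of~$O[u^{\pm1}]$, whose cone is zero.
Hence $x_j=0$ in $\Hm^*(\Lambda)$.

By the K\"unneth formula over the graded field $\Fp[u^{\pm1}]$, the bottom cell of~$C$ generates a submodule of $\Hm^*(C)$ isomorphic to
\[
\Hm^*(B)[u^{\pm1}]/(x_j)_{j\in J}\;\cong\;\Fp[u^{\pm1}][a_j\mid j\in J]/(a_j^2)_{j\in J}.
\]
The product of the $a_j$ acts non-trivially on it.
\end{proof}

\begin{Prop}
\label{Prop:tower}
There is a tower of connected finite complexes $\cdots\to X_2\to X_1\to X_0$ such that $\colim_r\Hev(X_r)$ contains an essential dyadic system.
\end{Prop}

\begin{proof}
Fix $r\ge0$.
Take $B=B_r$ and~$\Lambda$ as in Lemma~\ref{Lem:Lambda}, for $J=2^{-r}\bbZ\cap[0,1]$.
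For every dyadic interval~$I$ of length at least~$2^{-r}$, we construct a family~$X_I$ with a $4$-cell of class~$y_{I,2}$, and a map of $O$-modules $\phi_I\colon C^*(X_I)\to\Lambda$, such that
\begin{equation}
\label{eq:phi}
\phi_I(y_{I,2})=(\text{a power of }u)\cdot\prod_{j\in J\text{ interior to }I}a_j .
\end{equation}
If $I$ has length $2^{-r}$, let $X_I=S^4$ with $X_I^-=\ast$.
Then $C^*(X_I)=O\oplus O[-4]$ is free, so $\phi_I$ exists.

Otherwise, let $I=[i,l]$ have midpoint~$j$.
By Remark~\ref{Rem:operations}, the family $X_{I_0}\times X_{I_1}$ has a $10$-cell of class $y_{I,5}:=y_{I_0,2}\,a_j\,y_{I_1,2}$.
By~\eqref{eq:EM}, multiplying $\phi_{I_0}$ and $\phi_{I_1}$ in~$\Lambda$ gives an $O$-linear map $C^*(X_{I_0}\times X_{I_1})\to\Lambda$.
It sends $y_{I,5}$ to an element of the form displayed in~\eqref{eq:phi}.
Now apply Lemma~\ref{Lem:lower} three times, with $(a,b)=(a_i,b_i)$ and $(a',b')=(a_l,b_l)$.
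This yields a family $X_I\to X_{I_0}\times X_{I_1}$ and successive cell classes $y_{I,4}$, $y_{I,3}$, $y_{I,2}$ that satisfy~\eqref{eq:raise}.
At each step we extend the map to~$\Lambda$ by taking $m=u^{-1}\phi(y)$ in Lemma~\ref{Lem:lower}\,(b).
This is allowed because $b_i=a_iu$ and $b_l=a_lu$ in~$\Hm^*(\Lambda)$.
The result is~$\phi_I$.

Let $X_r$ be the total space of~$X_{[0,1]}$.
It has the homotopy type of a finite complex.
It is connected, since all families used in its construction are fibrewise connected.
All classes constructed above pull back to~$X_r$.

The family $S^4$ is terminal among families with a $4$-cell.
So for $I$ of length~$2^{-r}$, the family $X_I$ of stage $r+1$ maps to that of stage~$r$, over the projection $B_{r+1}\to B_r$.
By functoriality we obtain maps $X_{r+1}\to X_r$ that preserve all the named classes.
These classes therefore form a dyadic system in $\colim_r\Hev(X_r)$.

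Suppose it were not essential.
Then $a_1y_{[0,1],2}=(a_1-b_1)w$ in $\Hev(X_r)$, for some $r$ and~$w$.
Apply the additive map $\Hev(X_r)\to\Hm^0(\Lambda)$ that is given by $u^{-n}\phi_{[0,1]}$ in degree~$2n$.
The right-hand side goes to zero, because $b_1=a_1u$ in $\Hm^*(\Lambda)$.
By~\eqref{eq:phi}, the left-hand side goes to a unit times $\prod_{j\in J,\,j>0}a_j$, which is non-zero.
This is a contradiction.
\end{proof}

To pass from spaces to groups we need a profinite form of the Kan--Thurston theorem~\cite{KT}.
It is supplied by the following result.

\begin{Rec}
\label{Rec:Achinger}
Achinger~\cite{Ach} proved that every connected affine scheme~$Y$ over~$\mathbb{F}_\ell$ is a $K(\pi,1)$.
That is, the natural map $\Hm^*(\pi_1^{\text{\'et}}(Y);M)\to\Hm^*_{\text{\'et}}(Y;M)$ is an isomorphism for every finite discrete $\pi_1^{\text{\'et}}(Y)$-module~$M$.
\end{Rec}

\begin{proof}[Proof of Theorem~\ref{Thm:group}]
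By successive simplicial approximation, we may replace the tower of Proposition~\ref{Prop:tower} by a tower of finite simplicial complexes~$K_r$ and simplicial maps.
Since the vertex sets are finite and non-empty, there is a compatible sequence of base vertices.

Choose a prime $\ell\neq p$.
To a finite simplicial complex~$K$ associate the affine scheme
\[
Y(K)=\Spec\ \overline{\mathbb{F}}_\ell[\,t_v\mid v\text{ a vertex}\,]\Big/\Big(1-\sum\nolimits_v t_v,\ \ \prod\nolimits_{v\in\tau}t_v\ \text{ for }\tau\text{ not a simplex}\Big).
\]
This is functorial for simplicial maps.
The scheme $Y(K)$ is the union of the closed affine spaces $Y(\sigma)$ indexed by the simplices of~$K$, and each point lies in a smallest one.
Checking on stalks, the constant sheaf $\Fp$ on~$Y(K)$ is thus the homotopy limit of the constant sheaves on the~$Y(\sigma)$.
Affine spaces are $\Fp$-acyclic because $\ell\neq p$.
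Hence the \'etale cochains of $Y(K)$ are the cochains on the poset of simplices, and we get a natural ring isomorphism $\Hm^*_{\text{\'et}}(Y(K))\cong\Hm^*(K)$.

Let $\Gamma_r=\pi_1^{\text{\'et}}(Y(K_r))$.
This group is countably based, since $Y(K_r)$ has only countably many finite covers.
By Recollection~\ref{Rec:Achinger} it has the cohomology ring of~$K_r$, and it has finite $p$-cohomological dimension.
In particular it has no element of order~$p$.
So $\Gamma=\lim_r\Gamma_r$ is countably based, has no element of order~$p$, and $\Hev(\Gamma)=\colim_r\Hev(K_r)$ contains an essential dyadic system.

Let $P$ be a Sylow pro-$p$ subgroup of~$\Gamma$.
Then $\Hev(P)$ is the colimit of the rings $\Hev(\Gamma')$ over the open subgroups $\Gamma'\supseteq P$.
Each restriction $\Hev(\Gamma)\to\Hev(\Gamma')$ is split as a map of $\Hev(\Gamma)$-modules, by corestriction.
The system therefore stays essential in~$\Hev(P)$.
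\end{proof}

%------------------------------------------------------------------------------
\section{Permutation modules}
\label{sec:perm}

\begin{Rec}
\label{Rec:perm}
Let $G$ be a profinite group and $R$ a commutative ring.
The compact objects of the big tt-category $\DPerm(G;R)$ form the idempotent completion of the bounded homotopy category of finitely generated permutation modules; see~\cite{BG-Mackey}.
Restriction, inflation and extension of scalars are geometric functors.
We abbreviate $\cT(G)=\DPerm(G;\Fp)$.
\begin{enumerate}
\item
For a closed normal pro-$p$ subgroup $N\le G$, modular fixed points give a geometric functor $\Psi^N\colon\cT(G)\to\cT(G/N)$ that is a retraction of inflation~\cite{BG-geometry,BG-Artin}.
\item
The quotient of $\cT(G)^c$ by the acyclic complexes is the bounded derived category $\Db(G)$ of finite-dimensional discrete $\Fp$-representations.
For finite groups this is proved in~\cite{BG-resolutions}, and the general case follows by passing to the colimit along inflations.
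\end{enumerate}
\end{Rec}

\begin{Not}
Let $G$ be a pro-$p$ group equipped with a homomorphism to~$C_p$.
Let $u\in\Hm^2(G)$ be the pullback of a generator of $\Hm^2(C_p)$.
We denote by $\cU(G)$ the finite localization of $\cT(G)$ obtained by killing first the acyclic compact objects and then $\cone(u)$.
The graded endomorphism ring of its unit is $\Hm^*(G)[u^{-1}]$, by~\cite[Theorem~3.6]{Bal}.
Since $G$ is pro-$p$, the unit generates $\cU(G)$ as a localizing subcategory.
\end{Not}

From now on $P$ is the group of Theorem~\ref{Thm:group}, and $\cU=\cU(P\times C_p)$ is formed using the second projection.
The following proposition is where patch-density enters.

\begin{Prop}
\label{Prop:local}
\begin{enumerate}
\item
The spectrum of $\cU^c$ is a single point.
Thus the zero ideal is prime, and $\ideal{c}=\cU$ for every non-zero compact object~$c$.
\item
There is a smashing ideal $\ideal{e}\neq0$ in~$\cU$, and a sequential colimit of commutative algebras $A=\colim_nA_n$ in~$\cU$, such that $A\otimes e=0$ and $\ideal{A_n}=\cU$ for all~$n$.
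\end{enumerate}
\end{Prop}

\begin{proof}
By~\cite[Proposition~4.15]{BG-patch}, for any profinite group~$G$ the images of the spaces $\Spc(\Db(E))$, where $E\le G$ runs over the finite elementary abelian $p$-subgroups, together form a patch-dense subset of $\Spc(\Db(G))$.
For $G=P\times C_p$ every such $E$ lies in~$C_p$, because $P$ is torsion-free.
So the image of the two-point space $\Spc(\Db(C_p))$ is patch-dense.
As the patch topology is Hausdorff, this finite set is the whole spectrum.
The closed point lies in the support of $\cone(u)$ and the other point does not.
This proves~(a).

For~(b), the ring $\Hm^*(P\times C_p)[u^{-1}]$ is free of rank two over $\Hm^*(P)[u^{\pm1}]$, on a basis containing~$1$.
Hence multiplication by $u^{-n}$ in degree~$2n$ defines a ring homomorphism $\Hev(P)\to\End_{\cU}(\unit)$ that is split as a map of modules.
So $\End_{\cU}(\unit)$ contains an essential dyadic system.
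Let $\ideal{e}$ be the ideal given by Proposition~\ref{Prop:criterion}.

Choose a decreasing sequence of open subgroups $P^{(n)}\le P$ with trivial intersection.
Let $A_n$ be the algebra of $\Fp$-valued functions on $P/P^{(n)}$.
It is compact, and it is non-zero in~$\cU$ since $C_p$ acts trivially on it.
Thus $\ideal{A_n}=\cU$ by~(a).
Each $y_{I,2}$ has positive degree, so it restricts to zero on $P^{(n)}$ for large~$n$.
Extension of scalars to~$A$ is therefore a geometric functor that kills every $y_{I,2}$, and so it kills~$e$.
\end{proof}

Since $A\neq0$, the ideal $\ideal{e}$ is proper, and by~(a) it contains no non-zero compact object.
So the telescope conjecture fails in~$\cU$.
To reach Galois groups, we realize $\cU$ over a \emph{finitely generated} pro-$p$ group.
The guiding principle is the classical one that localized cohomology only sees centralizers; compare~\cite[Chapter~X]{Bro}.

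\begin{Lem}
\label{Lem:Q}
There is a pro-$p$ group~$Q$, generated by three elements, such that $\cU$ is a finite localization of~$\cT(Q)$.
\end{Lem}

\begin{proof}
By Lubotzky--Wilson~\cite{LW}, every countably based pro-$p$ group embeds in a pro-$p$ group generated by two elements.
Choose such an embedding $P\le D$, and a decreasing sequence of open subgroups $P_n\le D$ with intersection~$P$.
Let $N_n$ be the free pro-$p$ product of copies of~$C_p$ indexed by $D/P_n$.
Put $Q_n=N_n\rtimes D$, where $D$ permutes the factors.
The projections $D/P_{n+1}\to D/P_n$ make the $Q_n$ into a tower, and we let $Q$ be its limit.
The group $Q$ is generated by $D$ and the copy of~$C_p$ at the trivial coset, hence by three elements.
That copy commutes with $P_n$ in~$Q_n$, so $P_n\times C_p\le Q_n$ and $P\times C_p\le Q$.
We equip these groups with the homomorphism to~$C_p$ that is trivial on~$D$ and is the identity on each free factor.

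For $q>0$, the group $\Hm^q(N_n)$ is the direct sum of the groups $\Hm^q(C_p)$ of the factors~\cite[\S\,IV.1]{NSW}.
As a $D$-module, it is thus coinduced from the $P_n$-module $\Hm^q(C_p)$.
By Shapiro's lemma, restriction from $N_n\rtimes D$ to $C_p\times P_n$ is an isomorphism on the rows $q>0$ of the Hochschild--Serre spectral sequences.
The rows $q=0$ split off, because the two extensions are compatibly split.
Hence restriction induces an isomorphism
\[
\ker\big(\Hm^*(Q_n)\to\Hm^*(D)\big)\xrightarrow{\ \sim\ }\ker\big(\Hm^*(P_n\times C_p)\to\Hm^*(P_n)\big).
\]
The class $u$ vanishes on $D$ and on~$P_n$.
Inverting it and taking the colimit over~$n$, we get $\Hm^*(Q)[u^{-1}]\cong\Hm^*(P\times C_p)[u^{-1}]$.
Both $\cU(Q)$ and $\cU$ are generated by their compact unit, so restriction $\cU(Q)\to\cU$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:intro}]
Let $\DPerm(G;R)\to\cT$ be a conservative geometric functor, for instance the identity.
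Write $\iota\colon\DPerm(G;\bbZ)\to\cT$ for its composite with extension of scalars.
We construct a smashing ideal of~$\cT$ that is not generated by compact objects.

\smallskip
\emph{Step 1: Inflation to an open subgroup.}
A proper open subgroup of a non-abelian free pro-$p$ group is free of rank at least three.
So $G$ has an open \emph{normal} subgroup~$H$ that surjects onto the free pro-$p$ group~$\Phi$ of rank three.
Choose a surjection $\Phi\to Q$, with kernel~$N$.
The surjection $H\to\Phi$ has a section, because a Sylow subgroup of~$H$ already surjects onto~$\Phi$.
Restriction along this section, followed by~$\Psi^N$, is a geometric retraction $\rho\colon\cT(H)\to\cT(Q)$ of inflation.

Let $\cQ\subseteq\cT(H)^c$ consist of the compact objects killed by $\cT(H)\xrightarrow{\rho}\cT(Q)\to\cU$.
It is a prime by Proposition~\ref{Prop:local}\,(a).
Let $\cV$ be the corresponding finite localization of~$\cT(H)$.
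We view $\cV$ as the subcategory of modules over an idempotent algebra $\lambda\in\cT(H)$.
Inflation and $\rho$ induce geometric functors
\[
\cU\longrightarrow\cV\xrightarrow{\ \bar\rho\ }\cU
\]
whose composite is the identity.
Denote by $e'$, $A'_n$ and~$A'$ the images in~$\cV$ of the objects of Proposition~\ref{Prop:local}\,(b).
The kernel of $\cT(H)\to\cV\to\cV/\ideal{e'}$ is a smashing ideal~$\ideal{\epsilon}$, and its idempotent satisfies $\epsilon\otimes\lambda=e'$.
In $\cT(H)$ we therefore have
\begin{equation}
\label{eq:step1}
\epsilon\otimes A'=0\qquad\text{and}\qquad\ideal{A'_n}=\ideal{\lambda}\ \text{ for all }n.
\end{equation}

\smallskip
\emph{Step 2: Separating the conjugates.}
Let $g$ run over a set of representatives of $G/H$ containing~$1$.
Each $g$ acts on $\cT(H)$ by conjugation, and this induces an action of the finite group $G/H$ on the set of primes.
Consequently, distinct conjugates of~$\cQ$ are incomparable.
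For every $g$ with $g\cQ\neq\cQ$, we can thus choose a compact object $Z_g\notin\cQ$ with $gZ_g\in\cQ$.
Let $Z$ be the tensor product of the~$Z_g$.
Then $Z\notin\cQ$, and $gZ\otimes\lambda=0$ whenever $g\cQ\neq\cQ$.

Put $W=\epsilon\otimes Z\otimes\lambda$.
Its image under~$\bar\rho$ is the tensor product of~$e$ with a non-zero compact object of~$\cU$.
By Proposition~\ref{Prop:local}\,(a) we get
\begin{equation}
\label{eq:W}
W\neq0 .
\end{equation}
Next, put $E_n=\bigotimes_{g\cQ=\cQ}gA'_n$ and $E=\colim_nE_n$.
These are commutative $\lambda$-algebras.
Since $g\lambda\cong\lambda$ when $g\cQ=\cQ$, it follows from~\eqref{eq:step1} and the choice of~$Z$ that
\begin{equation}
\label{eq:step2}
g(\epsilon\otimes Z)\otimes E=0\ \text{ for all }g,\qquad\text{and}\qquad\ideal{E_n}=\ideal{\lambda}\ \text{ for all }n.
\end{equation}

\smallskip
\emph{Step 3: The smashing ideal.}
Let $f^*\colon\DPerm(G;\bbZ)\to\cT(H)$ be reduction modulo~$p$ followed by restriction.
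Its right adjoint $f_*$ preserves coproducts and satisfies the projection formula.
The image of $f^*$ generates~$\cT(H)$, so $f_*$ is conservative.
For $H'\le H$ open, $f_*\Fp(H/H')$ is the cone of~$p$ on $\bbZ(G/H')$.
Hence $f_*$ preserves compact objects, and its right adjoint~$f^!$ preserves coproducts.
By the Mackey formula and the Postnikov filtration of $\Fp\otimes^{\mathrm{L}}_{\bbZ}\Fp$, the object $f^*f_*Y$ lies in the thick subcategory generated by the conjugates~$gY$.

The composite $\iota f_*$ is conservative as well.
Indeed, $f_*Y$ is an $\Fp$-module, so
\[
R\otimes^{\mathrm{L}}_{\bbZ}f_*Y\cong(R\otimes^{\mathrm{L}}_{\bbZ}\Fp)\otimes_{\Fp}f_*Y
\]
is a sum of shifts of~$f_*Y$.
This sum is non-empty because $pR\neq R$.

The ideal $\ideal{\epsilon\otimes Z}$ is smashing: it is generated by the tensor product of~$\epsilon$ with the idempotent of~$\ideal{Z}$.
Let $\cS\subseteq\DPerm(G;\bbZ)$ be the localizing subcategory generated by its image under~$f_*$.
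It is generated by a set, and it is a tensor-ideal by the projection formula.
Its right orthogonal consists of those $X$ with $f^!X\in\ideal{\epsilon\otimes Z}^\perp$, and so is closed under coproducts.
Thus $\cS$ is smashing, say with idempotent~$s$.
Then $\ideal{\iota s}$ is a smashing ideal of~$\cT$.

\smallskip
\emph{Step 4: Its compact objects.}
For $Y\in\ideal{\epsilon\otimes Z}$ we have $f_*Y\otimes f_*E\cong f_*(f^*f_*Y\otimes E)=0$, by~\eqref{eq:step2}.
Hence $s\otimes f_*E=0$.
Now let $c$ be a compact object in~$\ideal{\iota s}$, and consider
\[
\cN=\{\,Y\in\cT(H)\mid c\otimes\iota f_*Y=0\,\}.
\]
This is a localizing subcategory, stable under tensoring with the image of~$f^*$, hence a tensor-ideal.
We have just seen that $E\in\cN$.
So the colimit of the rings $c\otimes c^\vee\otimes\iota f_*E_n$ vanishes.
As the unit of~$\cT$ is compact, one of these rings vanishes.
Since $c$ is a retract of $c\otimes c^\vee\otimes c$, we get $E_n\in\cN$ for some~$n$.
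By~\eqref{eq:step2} it follows that $\lambda\in\cN$, and therefore $W\in\cN$.

We have shown that every compact object of $\ideal{\iota s}$ annihilates $\iota f_*W$.
If $\ideal{\iota s}$ were generated by compact objects, we would have $\iota s\otimes\iota f_*W=0$.
But $f_*W$ belongs to~$\cS$, so $\iota s\otimes\iota f_*W\cong\iota f_*W$.
This object is non-zero, by~\eqref{eq:W} and the conservativity of~$\iota f_*$.
\end{proof}

%------------------------------------------------------------------------------
\section{Examples}
\label{sec:examples}

\subsection{Large Galois groups}

\begin{Rem}
\label{Rem:large}
A profinite group with a $p$-large open subgroup is $p$-large.
So is a profinite group that maps to a $p$-large group with open image, because open subgroups of non-abelian free pro-$p$ groups are again non-abelian and free.
\end{Rem}

\begin{Exa}
\label{Exa:Q}
The group $G_{\bbQ}$ is $p$-large for every prime~$p$.
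This is well known, and we recall the argument.
Let $L=\bbQ(\sqrt{-p})$, let $\mathfrak{p}$ be its unique prime above~$p$, and consider the Galois group of the maximal pro-$p$ extension of~$L$ unramified outside~$\mathfrak{p}$.
The fields $L$ and $L_{\mathfrak{p}}$ contain the same $p$th roots of unity.
By Shafarevich's formulas~\cite[Chapter~11]{Koch}, the group therefore has minimal number of generators $2+d$ and at most $d$ relations, where $d$ is the $\Fp$-dimension of
\[
\{\,x\in L^\times\mid (x)\text{ is the $p$th power of an ideal, and }x\in L_{\mathfrak{p}}^{\times p}\,\}\big/L^{\times p}.
\]
Counting reduced quadratic forms shows that the class number of~$L$ is smaller than~$p$.
So every element of the displayed group is represented by a unit, that is, by a root of unity.
For $p\ge5$ these are $p$th powers.
Moreover, $-1$ is not a square in $\bbQ_2(\sqrt{-2})$, and $\zeta_3$ is not a cube in $\bbQ_3(\zeta_3)$.
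Hence $d=0$, and the group is free of rank two.

If $F$ is finitely generated over~$\bbQ$ then $G_F\to G_{\bbQ}$ has open image.
So $G_F$ is $p$-large for every~$p$ as well.
\end{Exa}

\begin{Exa}
\label{Exa:local}
Let $F$ be a non-archimedean local field of residue characteristic~$p$.
Then $G_F$ is $p$-large, by Remark~\ref{Rem:large} and the description of maximal pro-$p$ quotients in~\cite[\S\,VII.5]{NSW}.
For $\bbQ_p$ with $p$ odd, that quotient is free of rank two.
For $\bbQ_2(i)$ it has four generators and the single relation $x_1^4[x_1,x_2][x_3,x_4]$, and killing $x_1$ and~$x_3$ leaves a free group of rank two.
In characteristic~$p$ it is free of infinite rank.
\end{Exa}

\subsection{Motives}

\begin{Rec}
\label{Rec:DM}
Let $F$ be a field of characteristic zero.
Then $\DM(F;R)$ is a big tt-category.
Its localizing subcategory $\DAM(F;R)$, generated by the motives of finite field extensions, is equivalent to $\DPerm(G_F;R)$ as a tt-category; see~\cite[\S\,3.4]{Voe} and~\cite{BG-Mackey}.
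\end{Rec}

\begin{proof}[Proof of Corollary~\ref{Cor:intro}]
In case~(a), choose a prime~$p$ that is not invertible in~$R$.
In both cases $G_F$ is then $p$-large, by Examples~\ref{Exa:Q} and~\ref{Exa:local}.
Apply Theorem~\ref{Thm:intro} to the identity of $\DPerm(G_F;R)$ and to its fully faithful embedding in $\DM(F;R)$.
\end{proof}

\begin{Exa}
The same proof applies to every big tt-subcategory of $\DM(F;R)$ that contains the Artin motives, such as Artin--Tate motives.
It also applies to function fields of complex varieties of positive dimension, since the absolute Galois group of $\mathbb{C}(t)$ is free.
\end{Exa}

\begin{Rem}
Some hypothesis on the group is needed in Theorem~\ref{Thm:intro}, as the positive results of~\cite{BG-geometry,BG-Artin,Xu} show.
We do not know whether the conjecture holds for Artin motives over a global function field whose characteristic is invertible in~$R$.
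Our method also gives no information on $\DM(F;R)$ when $F$ is finite or algebraically closed, or when $R=\bbQ$.
\end{Rem}

%------------------------------------------------------------------------------
\begin{thebibliography}{BHLS23}

\bibitem[Ach17]{Ach}
P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017).

\bibitem[Bal10]{Bal}
P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[BF11]{BF}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011).

\bibitem[BG23a]{BG-resolutions}
P.~Balmer and M.~Gallauer, \emph{Finite permutation resolutions}, Duke Math. J. \textbf{172} (2023).

\bibitem[BG23b]{BG-Mackey}
P.~Balmer and M.~Gallauer, \emph{Permutation modules, Mackey functors, and Artin motives}, in: Representations of algebras and related structures, EMS Press, 2023.

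\bibitem[BG25a]{BG-geometry}
P.~Balmer and M.~Gallauer, \emph{The geometry of permutation modules}, Invent. Math. \textbf{241} (2025).

\bibitem[BG25b]{BG-Artin}
P.~Balmer and M.~Gallauer, \emph{The spectrum of Artin motives}, Trans. Amer. Math. Soc. \textbf{378} (2025).

\bibitem[BG25c]{BG-patch}
P.~Balmer and M.~Gallauer, \emph{Patch-density in tensor-triangular geometry}, arXiv preprint, March 2025.

\bibitem[BHS23]{BHS}
T.~Barthel, D.~Heard and B.~Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. \textbf{11} (2023).

\bibitem[BIK11]{BIK}
D.~Benson, S.~Iyengar and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. \textbf{174} (2011).

\bibitem[Bro82]{Bro}
K.~Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem[BHLS23]{BHLS}
R.~Burklund, J.~Hahn, I.~Levy and T.~Schlank, \emph{$K$-theoretic counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.

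\bibitem[KT76]{KT}
D.~Kan and W.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976).

\bibitem[Kel94]{Kel}
B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994).

\bibitem[Koc02]{Koch}
H.~Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem[Kra00]{Kra00}
H.~Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. \textbf{139} (2000).

\bibitem[Kra05]{Kra05}
H.~Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. \textbf{127} (2005).

\bibitem[LW84]{LW}
A.~Lubotzky and J.~S.~Wilson, \emph{An embedding theorem for profinite groups}, Arch. Math. \textbf{42} (1984).

\bibitem[Nee92]{Nee}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992).

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

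\bibitem[Rav84]{Rav}
D.~Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984).

\bibitem[Voe00]{Voe}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000.

\bibitem[Xu26]{Xu}
P.~Xu, \emph{Stratification of Artin motives over local fields}, arXiv:2609.03514.

\end{thebibliography}

\end{document}
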